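# Bramson and Ebert–van Saarloos asymptotics for KPP systems with dormancy and memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the position and shape of the front, up to an error $O(t^{-1+\varepsilon})$, for irreducible systems of KPP type with steep initial data. The diffusivities may be unequal or zero, and the equations may be nonlocal in space and time. No comparison principle is used. This proves Bramson's logarithmic correction, convergence to the critical wave, and the universal $t^{-1/2}$ term predicted by Ebert and van Saarloos for this class. In particular it settles the convergence problem for the F-KPP equations with dormancy, and gives the Lalley–Sellke theorem and the extremal process for on/off branching Brownian motion. The logarithmic delay is also proved for non-cooperative KPP systems.

## 1. Introduction

### 1.1 Known results

For $u_t=u_{xx}+u-u^2$ with steep data, Bramson [B] proved convergence to the critical wave centred at $2t-\frac32\log t+x_\infty$. Ebert and van Saarloos [ES] predicted, by formal asymptotics, that pulled fronts in general are located at

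$$m(t)=ct-\frac{3}{2\lambda}\log t+x_\infty-\frac{3\sqrt\pi}{\lambda^2\sqrt{Dt}}, \tag{1.1}$$

where $c,\lambda,D$ depend only on the linearised equation. Their prediction includes systems and equations with memory. Nolen, Roquejoffre and Ryzhik [NRR] proved it for the scalar Fisher–KPP equation with error $O(t^{-1+\varepsilon})$, and Graham [G1] obtained further terms. The logarithmic delay is also known for several scalar nonlocal, lattice and structured models [G2, R, BFRZ, BHR, FRZ].

Less is known for systems.

- Hou, Ren and Song [HRS] proved Bramson's theorem and convergence of the extremal process for irreducible multitype branching Brownian motion (BBM) in which all types have the *same* diffusivity.
- Avery and Scheel [AS] and Avery [A] proved front selection with the logarithmic delay for open classes of steep data, under spectral hypotheses on the front.
- Girardin [Gi] found the spreading speed of non-cooperative KPP systems.
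- Blath, Hammer, Jacobi and Nie [BHJN] studied two F-KPP systems with dormancy, in which only one component diffuses. They found the speed. They left open the logarithmic correction, convergence to the critical wave, the Lalley–Sellke theorem and the extremal process, and noted that convergence was a long-standing question for coupled systems.
- Liang, Ren, Shi and Yang [LRSY] then proved existence and uniqueness of the critical wave and convergence of the derivative martingale. They list the fine front position and the extremal process as open.

### 1.2 The main theorem

Let $J_1,\dots,J_d$ be probability measures on $(0,\infty)\times\mathbb R$. We consider Borel solutions $u:\mathbb R^2\to[0,1]^d$ of

$$u_i(t,x)=F_i(t,x)+\int g_i\big(u(t-\tau,x-y)\big)\,J_i(d\tau,dy), \tag{1.2}$$

with $u=F=0$ for $t<0$. The term $F$ carries the initial data. Duhamel's formula puts reaction–diffusion, nonlocal dispersal and delay equations in this form. Inequalities and absolute values of vectors and matrices are entrywise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1=(1,\dots,1)$.

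**(H1)** There are an irreducible matrix $M\ge0$ and $\alpha\in(0,1]$ such that $e^{-C\|u\|^\alpha}Mu\le g(u)\le Mu$ on $[0,1]^d$.

**(H2)** Some convolution product of the $J_i$ has a nonzero absolutely continuous part on $\mathbb R^2$.

**(H3)** Let $\hat J_i(p,\theta)=\int e^{-p\tau+\theta y}J_i(d\tau,dy)$, and let $\rho(p,\theta)$ be the Perron root of $\operatorname{diag}(\hat J_i(p,\theta))M$. There are $\lambda>0$ and $c$ such that the $\hat J_i$ are finite near $(\lambda c,\lambda)$, $\rho(\lambda c,\lambda)=1$, and the local solution $p=\Lambda(\theta)$ of $\rho=1$ satisfies $\Lambda'(\lambda)=c$.

**(H4)** $F$ is not a.e. zero, and $0\le F_i(t,ct+z)\le Ce^{-\lambda z-\delta(t+|z|)}$ for some $\delta>0$.

The function $\Lambda$ exists and is analytic because $\partial_p\rho<0$. Put $D=\Lambda''(\lambda)/2$, and let $h>0$ be a right Perron vector at $(\lambda c,\lambda)$.

For convergence we add the vector form of the classical condition $f'(u)\le f'(0)$, as in [DK]. It does not require $g$ to be monotone.

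**(L)** $g$ maps $[0,1]^d$ into itself, and $|g(u)-g(v)|\le M|u-v|$.

**Theorem 1.** *Assume (H1)–(H4). Then $D>0$, and the following hold.*

*(a) For every $i$ and every sufficiently small $\eta>0$,*
$$\sup\{x:u_i(t,x)\ge\eta\}=ct-\frac3{2\lambda}\log t+O(1).$$

*(b) Assume also (L). There is a unique $\Phi:\mathbb R\to[0,1]^d$ such that $\Phi(x-ct)$ solves (1.2) on $\mathbb R^2$ with $F=0$, and $\Phi_i(x)=h_i(x+O(1))e^{-\lambda x}$ as $x\to\infty$. There is $x_\infty\in\mathbb R$ such that, with $m$ given by (1.1),*
$$\sup_{x\ge x_0}\|u(t,m(t)+x)-\Phi(x)\|=O(t^{-1+\varepsilon})\qquad\text{for all }x_0\in\mathbb R,\ \varepsilon>0 .$$

### 1.3 Consequences

Call initial data *steep* if they are Borel, $[0,1]^d$-valued, not a.e. zero, and $O(e^{-\lambda'x})$ for some $\lambda'>\lambda$.

**Corollary 2 (reaction–diffusion systems).** *Let $u$ be a $[0,1]^d$-valued mild solution of*
$$\partial_tu_i=D_i\partial_x^2u_i+f_i(u),\qquad D_i\ge0,\quad \max_i D_i>0,$$
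*where $f\in C^{1,\alpha}$ and $f(0)=0$. Suppose that the Jacobian $f'(0)$ is irreducible, with nonnegative off-diagonal entries and positive Perron eigenvalue. Let $\Lambda(\theta)$ be the Perron eigenvalue of $f'(0)+\theta^2\operatorname{diag}(D_i)$, and let $c=\min_{\theta>0}\Lambda(\theta)/\theta$ be attained at $\lambda$. Suppose the data are steep.*

*(i) If $f_i(u)=(f'(0)u)_i-b_i(u)u_i$ with $0\le b_i(u)\le C\|u\|^\alpha$, then Theorem 1(a) holds.*

*(ii) If $\partial_jf_i\ge0$ for $j\ne i$, $f(\mathbf 1)\le0$ and $f'(u)\le f'(0)$, then Theorem 1(a) and (b) hold.*

After rescaling, (i) covers the bounded solutions of the non-cooperative systems in [Gi].

Next, let individuals fall dormant at rate $a>0$, for a time with law $\mu$ on $(0,\infty)$:

$$\begin{aligned}\partial_tu_1&=D_1\partial_x^2u_1+f(u_1)+a(u_2-u_1),\\ u_2(t)&=\mu((t,\infty))\,e^{tD_2\partial_x^2}u_2(0)+\int_{(0,t]}e^{rD_2\partial_x^2}u_1(t-r)\,\mu(dr).\end{aligned}\tag{1.3}$$

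Here $f\in C^{1,\alpha}[0,1]$, $f(0)=f(1)=0$, $f>0$ on $(0,1)$, and $f'\le f'(0)=s$. The *seed bank model* has $(D_1,D_2)=(\frac12,0)$ and the *spore model* has $(D_1,D_2)=(0,\frac12)$. For exponential $\mu$ these are the models of [BHJN], written for the advantageous allele. Their selection term qualifies when the offspring law has a moment of order $1+\alpha$. With $\hat\mu(q)=\int e^{-qr}\mu(dr)$, the dispersion relation is

$$\Lambda-D_1\theta^2=s-a+a\hat\mu(\Lambda-D_2\theta^2). \tag{1.4}$$

**Corollary 3 (dormancy).** *Hypothesis (H3) holds, and Theorem 1(a) and (b) apply to all steep data, in the following cases:*

- *the seed bank model with any $\mu$, even of infinite mean;*
- *the spore model, if $a\int r\,\mu(dr)\in(1,\infty]$, or if $\hat\mu$ tends to infinity at its abscissa of convergence (for example, if $\mu$ is exponential).*

*For nonincreasing data, $u(t,m(t)+\cdot)\to\Phi$ uniformly on $\mathbb R$.*

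For example, the spore model with exponential dormancy and unit rates has $m(t)=\frac t{\sqrt2}-\frac3{2\sqrt2}\log t+x_\infty-3\sqrt{\pi/(2t)}$.

Finally, consider a multitype BBM started from one particle at $0$. A particle of type $i$ moves with variance $2D_i\ge0$, where $\max_i D_i>0$. At rate $a_i>0$ it is replaced by a nonempty random family of typed particles, whose size has a moment of order $1+\alpha$. Assume that the mean matrix is irreducible and that some family size exceeds $1$ with positive probability. Both on/off BBMs of [BHJN] are of this form. Write $x_v(t)$ and $i_v(t)$ for the position and type of a particle $v$ alive at time $t$. Take $c,\lambda,h,m$ from the associated system (Section 7) with data $1_{\{x<0\}}\mathbf 1$.

**Corollary 4 (extremes).** *The sum $Z_t=\sum_vh_{i_v(t)}(ct-x_v(t))e^{-\lambda(ct-x_v(t))}$ converges in probability to some $Z\in(0,\infty)$. For every $x$,*
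$$\mathbb P\big(\max_vx_v(t)\le m(t)+x\big)=\mathbb E\exp(-Ze^{-\lambda x})+O(t^{-1+\varepsilon}),$$
$$\lim_{r\to\infty}\lim_{t\to\infty}\mathbb P\big(\max_vx_v(t)\le m(t)+x\,\big|\,\mathcal F_r\big)=\exp(-Ze^{-\lambda x})\quad\text{a.s.}$$
*The point process $\sum_v\delta_{x_v(t)-m(t)-\lambda^{-1}\log Z}$ converges in law, jointly with $Z$, to a decorated Poisson process with intensity proportional to $e^{-\lambda x}dx$, independent of $Z$.*

The single-type limit theorems are in [LS, ABBS, ABK]. To my knowledge, the $t^{-1/2}$ term was not previously proved for any genuinely coupled system. For the dormancy models even the logarithmic term is new. I do not treat the next term, of order $t^{-1}\log t$, or heavy-tailed spore models for which (H3) fails.

### 1.4 Method

In the moving frame the equation becomes a centred random walk with a sink near the origin. The tilted solution $w$ is negligible far to the left, so $w(t,z)\approx w(t,z)-w(t,-z)$ for large $z$. Only an antisymmetrised *free* Green function then enters, and no boundary value problem has to be solved. This transfers estimates from the origin to $z\approx t^\gamma$. A gambler's ruin bound transfers them back and gains a factor $t^{-\gamma}$. We iterate.

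Matching at distance $t^\gamma$ comes from [NRR]. Treating the nonlinearity as a source is in the spirit of [BBD]. Lemma 4.1 adapts Stone's decomposition [S].

## 2. The moving frame

Put $w_i(t,z)=h_i^{-1}e^{\lambda z}u_i(t,ct+z)$, and define $\tilde F$ from $F$ in the same way. Call a function *admissible* if $0\le w_i\le e^{\lambda z}/h_i$. Equation (1.2) becomes
$$w=\tilde F+Qw,\qquad 0\le \tilde F\le Ce^{-\delta(t+|z|)},$$
where $Q$ acts on admissible functions and commutes with the maps $w\mapsto e^{\lambda b}w(\cdot,\cdot-b)$.

Let $P_{ij}$ be the image of $h_i^{-1}M_{ij}h_je^{\lambda(y-c\tau)}J_i(d\tau,dy)$ under $(\tau,y)\mapsto(\tau,y-c\tau)$. We write $P\varphi$ for convolution with this matrix of measures. By (H1),

$$P\big(e^{-C\|u\|^\alpha}w\big)\le Qw\le Pw. \tag{2.1}$$

Under (L), $Q$ preserves admissibility and

$$|Qw-Qw'|\le P|w-w'|. \tag{2.2}$$

Each row of $P$ has mass one and an exponential moment. Let $(T_n,S_n,I_n)$ be the Markov chain with $T_0=0$ which, from type $i$, draws $(\tau,y,j)$ from $P_{ij}(d\tau,dy)$ and moves to $(T+\tau,S-y,j)$. Suppressing types, $P\varphi(t,z)=\mathbb E_z\varphi(t-T_1,S_1)$.

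Let $\hat P(p,k)=\int e^{-p\tau-iky}P(d\tau,dy)$. By (H2) and irreducibility, there is $n_0$ such that every row of $P^{n_0}$ has a nonzero absolutely continuous part. The standard bound for the characteristic function of a density gives, for real $\xi,k$,

$$\|\hat P(i\xi,k)^{n_0}\|\le1-c_0\min(1,\xi^2+k^2). \tag{2.3}$$

The Perron root of $\int e^{\theta y}P(d\tau,dy)$ is
$$r(\theta)=\rho(c(\lambda+\theta),\lambda+\theta)=1+|\partial_p\rho|\,D\theta^2+O(\theta^3).$$
Since $r(-ik)$ is an eigenvalue of $\hat P(0,k)$, (2.3) gives $D>0$. Thus $S$ has zero drift and satisfies a nondegenerate central limit theorem. In particular:

$$S\text{ leaves any interval of length }L\ge1\text{ within }CL^2\text{ steps with probability at least }\tfrac12. \tag{2.4}$$

Decrease $\delta$ so that $4\delta<\alpha\lambda$, $r(\delta)>1$, and $P$ integrates $e^{4\delta(\tau+|y|)}$. A *killing factor* is a function $\kappa(z)=\exp(-Ce^{-3\delta z_+})$ with $C>0$. Put $N[w]=Pw-Qw$. If $w$ is admissible and $w\le C_1(1+z_+)$, then (2.1) gives a killing factor, depending only on $C_1$, such that

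$$Qw\ge P(\kappa w),\qquad 0\le N[w]\le P((1-\kappa)w)\le Ce^{-\delta|z|}. \tag{2.5}$$

**Lemma 2.1.** *The solution $w$ is bounded. With $G=\sum_{n\ge0}P^n$ and $H=\tilde F-N[w]$, we have $w=GH$ and $|H|\le Ce^{-\delta|z|}$.*

*Proof.* We have $u\le e^{pt}\mathbf 1$ for every $p>0$. Undoing the change of frame,
$$P^nw(t,z)\le Ce^{\lambda z+pt}\big(\|M\|\max_i\hat J_i(p,0)\big)^n,$$
which tends to $0$ when $p$ is large. Hence $w\le G\tilde F$. The expected number of the $T_n$ in a unit interval is uniformly bounded, so $G\tilde F$ is bounded. Now apply (2.5) and iterate $w=H+Pw$. ∎

**Lemma 2.2.** *(i) There is a time-independent $\bar\phi$ with $z_++\max_ih_i^{-1}\le\bar\phi\le z_++C$ and $P\bar\phi\le\bar\phi$ on $z\ge0$.*

*(ii) For each killing factor $\kappa$ there is an admissible time-independent $\underline\phi$ with $z_+-C\le\underline\phi\le z_+$ and $P(\kappa\underline\phi)\ge\underline\phi$.*

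*(iii) The time $\sigma=\min\{n:S_n<0\}$ is a.s. finite. Uniformly in $z\ge0$,*
$$\mathbb E_z\sum_{n<\sigma}e^{-\delta S_n}\le C,\qquad \mathbb E_z|S_\sigma|\le C.$$

*Proof.* Let $e_\theta(z)=e^{-\theta z}h^\theta$, where $h^\theta$ is a smooth choice of Perron vector of $\int e^{\theta y}P$ with $h^0=\mathbf 1$. Then $Pe_\theta=r(\theta)e_\theta$. As $r'(0)=0$, the function $\ell=-\partial_\theta e_\theta|_{\theta=0}=z+O(1)$ satisfies $P\ell=\ell$.

Put $\psi^\pm=(\ell\pm e_\delta)1_{\{z\ge0\}}=z_++O(1)$. The truncation changes $P\psi^\pm$ by $O(e^{-2\delta z})$. So there are $z_0,c_0>0$ with
$$\pm(P\psi^\pm-\psi^\pm)\ge c_0e^{-\delta z}\qquad(z\ge z_0).$$

For (i), take $\bar\phi=\psi^-(\cdot+z_0)+C$.

For (ii), choose $C$ with $\psi^+-C\le(z-z_0)_+$, and take $\underline\phi=(\psi^+(\cdot-L)-C)_+$. Where $\underline\phi>0$ we have $P\underline\phi\ge\underline\phi+c_0e^{-\delta(z-L)}$. Also $P((1-\kappa)\underline\phi)\le C'e^{-2\delta z}$, with $C'$ independent of $L$. Any large $L$ therefore works.

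For (iii), the nonnegative supermartingale $\bar\phi(S_{n\wedge\sigma})$ converges. So $S$ is bounded on $\{\sigma=\infty\}$, and this event is null by (2.4). Optional stopping for the bounded function $(\psi^+-\psi^-)(\cdot+z_0)$ gives the first bound. The second follows from the first and $\mathbb E_z(S_1)_-\le Ce^{-\delta z}$. ∎

The next lemma will show that the amplitude of the leading edge is not zero.

**Lemma 2.3.** *There is a bounded interval $\mathcal J$ with $\int_0^\infty\int_{\mathcal J}t\,\|w(t,z)\|\,dz\,dt=\infty$.*

*Proof.* For $B>2$ put
$$\bar w(t,z)=\int_0^Bw(t,z+y)\,dy,\qquad U_k(z)=\int_0^\infty t^k\bar w(t,z)\,dt\quad(k=0,1).$$
Since $\kappa$ is nondecreasing, (2.5) gives $\bar w\ge P(\kappa\bar w)$. Hence $U_1\ge P(\kappa U_1)$. Optional stopping and integration in $t$ also give, for every finite stopping time $\sigma$,
$$U_1(z)\ge\mathbb E_z\big[\Xi_\sigma T_\sigma U_0(S_\sigma)\big],\qquad\Xi_\sigma=\prod_{n=1}^\sigma\kappa(S_n).$$

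By (H4) there are $j$ and $b$ such that $w_j$ has positive integral over $\mathbb R_+\times[b,b+1]$. So component $j$ of $U_0$ is bounded below by a positive constant on $[b+1-B,b]$.

Start from $z\ge b$. Let $\sigma_0$ be the first time that $S<b-B/2$, and let $\sigma$ be the first time $n\ge\sigma_0$ with $I_n=j$. By Lemma 2.2(iii) and irreducibility, $\sigma-\sigma_0$ and $|S_\sigma-(b-B/2)|$ have expectations bounded uniformly in $z$ and $B$. Fix $B$ so large that $S_\sigma\in[b+1-B,b]$ with probability at least $3/4$.

By Lemma 2.2(iii), $\mathbb E_z[-\log\Xi_\sigma]$ is bounded in $z$. Since $S$ has zero drift and $T$ has positive drift, $T_\sigma/z\to\infty$ in probability as $z\to\infty$. Therefore $U_1(z)/z\to\infty$ in every component.

For any $K>0$, the function $Y=(K\underline\phi-U_1)_+$ is thus bounded, has bounded support, and satisfies $Y\le PY$. By (2.4) and optional stopping, $Y=0$. Letting $K\to\infty$ gives $U_1=\infty$ wherever $\underline\phi>0$. ∎

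## 3. The critical wave

**Lemma 3.1.** *Assume (L). There is a unique admissible time-independent $W$ with $QW=W$ and $W=z_++O(1)$. The stationary solutions $W_b=e^{\lambda b}W(\cdot-b)$ satisfy, for bounded $b$ and all $L\ge1$,*

$$|W_b(z)-W(z)|\le C|b|(z_++L)+Ce^{-\lambda L}. \tag{3.1}$$

*In particular $W$ is continuous.*

*Proof.* Choose $\kappa$ so that (2.5) holds for all admissible functions below $\bar\phi$, and take the corresponding $\underline\phi$. Then $Q$ preserves the set of admissible time-independent functions between $\underline\phi$ and $\bar\phi$. On $z<0$, the upper bound follows from admissibility.

Put $W^n=Q^n\underline\phi$. For fixed $l$, the differences $e^n=|W^{n+l}-W^n|$ satisfy $e^{n+1}\le Pe^n$ and $e^n\le C\min(1,e^{\lambda z})$. Stopping at $\sigma=\min\{n:S_n<-L\}$ gives
$$e^n(z)\le C\,\mathbb P_z(\sigma>n)+Ce^{-\lambda L},$$
uniformly in $l$. So $W^n$ converges pointwise, and its limit $W$ is a fixed point.

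Now let $e$ be the absolute difference of two admissible stationary solutions, and suppose $e\le\epsilon z_++O(1)$. Since $e\le Pe$, we may stop at $\sigma\wedge n$, use Lemma 2.2(i), and let $n\to\infty$. This gives
$$e(z)\le\epsilon\,\bar\phi(z+L)+Ce^{-\lambda L}.$$
Taking $\epsilon=0$ proves uniqueness. Taking $\epsilon=|e^{\lambda b}-1|$ proves (3.1). ∎

The wave in Theorem 1(b) is $\Phi_i(x)=h_ie^{-\lambda x}W_i(x)$.

## 4. The Green function and the image identity

For small $k$ put
$$\omega(k)=\Lambda(\lambda-ik)-c(\lambda-ik)=-Dk^2+O(k^3).$$
Fix a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,1]$ and $\Theta=1$ on $[2,\infty)$.

**Lemma 4.1.** *We have $G=G_0\,d\tau\,dz+R$, where $|R|$ has finite moments of all orders and*
$$G_0(\tau,z)=\frac{\Theta(\tau)}{2\pi}\int e^{ikz+\tau\omega(k)}\,\Pi(k)\,dk.$$
*The matrix $\Pi$ is smooth and supported in a small interval around $0$ on which $|\omega(k)+Dk^2|\le Dk^2/2$.*

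*Proof.* Approximating the absolutely continuous parts, write $P^{n_0}=\Sigma+B$. Here $\Sigma$ has a density in $C_c^\infty((0,\infty)\times\mathbb R)$, and each row of $B$ has total variation less than $1$, even with a small exponential weight. Since $G=\sum_{n<n_0}P^n+P^{n_0}G$, inverting $\mathrm{Id}-B$ gives
$$G=R_1+\Sigma_1G.$$
Both $R_1$ and $\Sigma_1=(\mathrm{Id}-B)^{-1}\Sigma$ have an exponential moment, and $\Sigma_1$ has a Schwartz density.

For $\operatorname{Re}p>0$ the transform of $\Sigma_1G$ is $\hat\Sigma_1(\mathrm{Id}-\hat P)^{-1}$. The eigenvalue $1$ of $\hat P(0,0)$ is simple and $\partial_p\rho\ne0$. So near $(0,0)$ this transform equals $\Pi^0(k)/(p-\omega(k))$ plus an analytic function, with $\Pi^0$ analytic.

Let $\Pi$ be $\Pi^0$ times an even smooth cutoff equal to $1$ near $0$. Then

$$\hat G_0(p,k)=\frac{\Pi(k)}{p-\omega(k)}\int e^{-(p-\omega(k))\tau}\,\Theta'(\tau)\,d\tau. \tag{4.1}$$

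In the difference of the two transforms, the poles cancel near the origin. Away from the origin and for small $\operatorname{Re}p\ge0$, (2.3) bounds $(\mathrm{Id}-\hat P)^{-1}$ and its derivatives, while $\hat\Sigma_1$ and $\hat G_0$ decay rapidly. The difference therefore converges boundedly to a Schwartz function as $\operatorname{Re}p\downarrow0$. Hence $\Sigma_1G-G_0$ is a Schwartz function. ∎

Define the image kernel
$$\Delta(\tau,z,y)=G_0(\tau,z-y)-G_0(\tau,-z-y),$$
and write $\langle y\rangle=1+|y|$.

**Lemma 4.2.** *There is a constant matrix $K_0$ such that, with $K(y)=K_0+y\,\Pi(0)/(2\sqrt\pi D^{3/2})$, for all $z\ge1$ and $\tau>0$,*

$$|\Delta|\le C\langle y\rangle z\tau^{-3/2},\qquad\int_0^\infty\sup_y\frac{|\Delta(\tau,z,y)|}{\langle y\rangle}\,d\tau\le C\log(2+z), \tag{4.2}$$

$$|\Delta-z\tau^{-3/2}K(y)|\le C\langle y\rangle^3z^3\tau^{-5/2}. \tag{4.3}$$

*Proof.* We have $\Delta=\frac{i\Theta(\tau)}\pi\int\sin(kz)\,\mathcal O(k)\,dk$, where $\mathcal O$ is the odd part in $k$ of $e^{-iky+\tau\omega(k)}\Pi(k)$.

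Write $\omega(k)=k^2(-D+\tilde\omega(k))$ and $v=\tau k^2$. Regard $v$ as a fixed parameter, and apply Taylor's formula to $k\mapsto e^{-iky+v\tilde\omega(k)}\Pi(k)$. Its $j$-th derivative is $O((\langle y\rangle+v)^je^{Dv/2})$. The even terms drop out of the odd part, so
$$|\mathcal O|\le C\langle y\rangle|k|e^{-D\tau k^2/4},$$
$$\mathcal O=ke^{-D\tau k^2}\big[\Pi'(0)+(\tau k^2\tilde\omega'(0)-iy)\Pi(0)\big]+O\big(\langle y\rangle^3|k|^3e^{-D\tau k^2/4}\big).$$

The first line gives (4.2), using $|\sin kz|\le|k|z$ and $\int_{|k|\le C}|\sin kz|\,|k|^{-1}dk\le C\log(2+z)$.

For $\tau\ge2$, the second line gives (4.3), using $\sin kz=kz+O(|kz|^3)$ and $\int k^2e^{-D\tau k^2}dk=\frac{\sqrt\pi}2(D\tau)^{-3/2}$. For $\tau<2$, (4.3) follows from (4.2). ∎

By Lemmas 2.1 and 4.1, $RH(t,\pm z)$ decays faster than any power of $z$, uniformly in $t$. So does $w(t,-z)$, by admissibility. Subtracting the formulas $w=GH$ at $z$ and $-z$ gives the **image identity**

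$$w(t,z)=\int_0^t\!\!\int\Delta(\tau,z,y)H(t-\tau,y)\,dy\,d\tau+O(z^{-\infty})\qquad(z\to\infty), \tag{4.4}$$

uniformly in $t$. We also need its stationary version.

**Lemma 4.3.** *Assume (L), and put $N_*=N[W]$. Then $\Pi(0)\int N_*=D\mathbf 1$. Uniformly for $|b|\le z/2$,*

$$W(z-b)=z\mathbf 1-\int_0^\infty\!\!\int\Delta(\tau,z,y)N_*(y-b)\,dy\,d\tau+O(z^{-\infty}). \tag{4.5}$$

*Proof.* The function $N_*=PW-W$ is continuous and decays exponentially. So $RN_*$ decays rapidly, and $Y=W+RN_*$ is continuous and equals $z_+\mathbf 1+O(1)$.

On $k\ne0$ we have $(\mathrm{Id}-\hat P(0,k))^{-1}=\hat G_0(0,k)+\hat R(0,k)$. Hence, as distributions on $k\neq0$, $\hat Y=-\hat G_0(0,k)\hat N_*$. By (4.1), the function
$$\psi(k)=k^2\hat G_0(0,k)\hat N_*(k)$$
is smooth and compactly supported, with $\psi(0)=D^{-1}\Pi(0)\int N_*$.

Thus $Y''$ differs from the inverse transform of $\psi$ by a polynomial. This polynomial vanishes because $Y$ grows linearly. It follows that $Y'(-\infty)=0$ and $Y'(+\infty)=\mathbf 1$, so $\psi(0)=\mathbf 1$. Fourier inversion now gives
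$$Y'(x)=\tfrac12\mathbf 1+\frac1{2\pi}\,\mathrm{p.v.}\!\int e^{ikx}\frac{\psi(k)}{ik}\,dk.$$
Integrating from $-z-b$ to $z-b$,
$$Y(z-b)-Y(-z-b)=z\mathbf 1-\frac i\pi\,\mathrm{p.v.}\!\int\sin(kz)\,e^{-ikb}\,\hat G_0(0,k)\hat N_*(k)\,dk.$$
The last term is the double integral in (4.5). Fubini's theorem applies after taking odd parts, by the bound on $\mathcal O$. The left side is $W(z-b)+O(z^{-\infty})$. ∎

## 5. Matching

Fix $\gamma\in(0,\frac14)$, and put
$$L_t=\log^2t,\qquad\Omega_t=[t^\gamma,4t^\gamma],\qquad\|\varphi\|_*=\int\langle y\rangle^3\|\varphi(y)\|\,dy.$$
Write $\varphi\prec\psi$ if, for every $\varepsilon>0$, $|\varphi|\le C_\varepsilon t^\varepsilon\psi$ for large $t$, uniformly in the other variables. *Negligible* means $O(t^{-n})$ for all $n$.

For a constant $A>0$, to be fixed in Section 6, put

$$X(t)=\frac{\log A}\lambda-\frac3{2\lambda}\log t-\frac{3\sqrt\pi}{\lambda^2\sqrt{Dt}},\qquad A_t=e^{\lambda X(t)}=At^{-3/2}-\frac{3\sqrt\pi A}{\lambda\sqrt D}\,t^{-2}+O(t^{-5/2}). \tag{5.1}$$

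We compare $w$ with one of two families of stationary solutions:

- **Case 0:** $V^t=0$.
- **Case 1**, under (L): $V^t=W_{X(t)}$.

Put $N^t=N[V^t]$. In Case 1, $N^t=A_tN_*(\cdot-X(t))$. In both cases, for $t/2\le r\le t$,

$$V^r(z)-V^t(z)\prec t^{-5/2}(1+t-r)(1+z_+),\qquad\|N^r-N^t\|_*\prec t^{-5/2}(1+t-r). \tag{5.2}$$

The first bound is (3.1) with $L=L_t$ and $b=X(r)-X(t)$, after rescaling. For the second, the region $|y|>L_t$ is negligible by (2.5), and elsewhere $|N^r-N^t|\le2P|V^r-V^t|$.

Let $\mathcal P(\beta)$ be the statement
$$w(t,z)-V^t(z)\prec t^{-\beta}(1+z_+)\qquad(z\le2t^\gamma).$$
For $\beta\le5/2$ it implies

$$\|H(t,\cdot)+N^t\|_*\prec t^{-\beta}. \tag{5.3}$$

Indeed, $\tilde F$ and the region $|y|>L_t$ are negligible. Elsewhere use $|N[w]-N^t|\le2P|w-V^t|$, discard increments larger than $L_t$, and apply (5.2).

**Lemma 5.1.** *Let $\beta\le\frac52-2\gamma$. If $w(t,z)-V^t(z)\prec zt^{-\beta}$ on $\Omega_t$, then $\mathcal P(\beta)$ holds.*

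*Proof.* We first describe a stopping rule, which is also used in Step 3 below. Take $z_-\in[-L_t,0]$ and start the chain at $z\in[z_-,2t^\gamma]$. Let $\sigma$ be the exit time from this interval, capped at $n_t=\lceil t^{2\gamma}L_t\rceil$. Call a path *good* if it exits by time $n_t$ and its increments up to $\sigma$ are at most $L_t$ in modulus.

By (2.4) and the exponential moments, bad paths have negligible probability. By Cauchy–Schwarz, they contribute negligibly to the expectation of anything bounded by $C(n_t+|S_\sigma|)$. On good paths $T_\sigma\prec t^{2\gamma}$, the sum of $\tilde F$ along the path is negligible, and an exit to the right lands in $\Omega_{t-T_\sigma}$. By Lemma 2.2(i),

$$\mathbb P_z(\text{exit to the right})\le\bar\phi(z-z_-)/(2t^\gamma). \tag{5.4}$$

Now take $z_-=-L_t$ and freeze $t$. The function $e(r,z)=|w(r,z)-V^t(z)|$ satisfies $e\le\tilde F+Pe$, by (2.1) in Case 0 and (2.2) in Case 1. So $e(t,z)\le\mathbb E_z\,e(t-T_\sigma,S_\sigma)$ up to a negligible term.

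To the left of $-L_t$, $e$ is negligible by admissibility. At a good exit to the right, the hypothesis and (5.2) give
$$e\prec t^{\gamma-\beta}+t^{3\gamma-5/2}\le 2t^{\gamma-\beta}.$$
Multiplying by (5.4) proves $\mathcal P(\beta)$. ∎

## 6. Proof of Theorem 1

Steps 1–3 use Case 0 and do not need (L).

### Step 1. The bound $\mathcal P(3/2)$

The statement $\mathcal P(0)$ holds by Lemma 2.1. Assume $\mathcal P(\beta)$ with $\beta\le3/2$, and take $z\in\Omega_t$. Split (4.4) at $\tau=t/2$. Use the second bound of (4.2) for $\tau\le t/2$, and the first for $\tau>t/2$. With (5.3), this gives
$$w(t,z)\prec t^{-\beta}+zt^{-3/2}(1+t^{1-\beta})\prec z\,t^{-\min(\beta+\gamma,\,3/2)}.$$
Lemma 5.1 yields $\mathcal P(\min(\beta+\gamma,3/2))$. After finitely many iterations, $\mathcal P(3/2)$ holds, and

$$\|H(t,\cdot)\|_*\prec t^{-3/2}. \tag{6.1}$$

The constants here depend on $F$ only through the upper bound in (H4).

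### Step 2. The amplitude

Put
$$\zeta(r)=\int K(y)H(r,y)\,dy,\qquad \mathbf A=\int_0^\infty\zeta(r)\,dr.$$
The integral converges by (6.1), and $\mathbf A$ does not depend on $\gamma$. Define
$$\mathcal I_2\varphi(t)=t^{-3/2}\int_{t/2}^\infty\varphi(r)\,dr-\int_0^{t/2}\big[(t-r)^{-3/2}-t^{-3/2}\big]\varphi(r)\,dr.$$
Then

$$\int_0^{t/2}(t-r)^{-3/2}\zeta(r)\,dr=t^{-3/2}\mathbf A-\mathcal I_2\zeta(t). \tag{6.2}$$

The bracket in $\mathcal I_2$ is $O(rt^{-5/2})$. So if $r\varphi(r)$ is locally integrable on $[0,\infty)$ and $\varphi(t)\prec t^{-\beta}$ with $\beta>1$, then

$$\mathcal I_2\varphi(t)\prec t^{-1/2-\min(\beta,2)}. \tag{6.3}$$

Assume $\mathcal P(\beta)$ with $\frac32\le\beta\le\frac52-2\gamma$, and write
$$\beta'=\min\big(\beta+\gamma,\ \tfrac52-2\gamma\big).$$
In (4.4), the part $\tau\le t/2$ is $\prec t^{-\beta}$. On $\tau>t/2$, replacing $\Delta$ by $z\tau^{-3/2}K(y)$ costs $O(z^3t^{-5/2})$, by (4.3) and (6.1). With (6.2) and (6.3),

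$$w(t,z)-zt^{-3/2}\mathbf A\prec zt^{-\beta'}\qquad(z\in\Omega_t). \tag{6.4}$$

At $z=2t^\gamma$ the difference $w-Pw=H$ is negligible. Dividing by $zt^{-3/2}$ and using (6.4) gives $\mathbf A=\hat P(0,0)\mathbf A$. The matrix $\hat P(0,0)$ is stochastic and irreducible, so $\mathbf A=A\mathbf 1$. Since $w\ge0$, we have $A\ge0$.

Suppose $A=0$. Iterating (6.4) and Lemma 5.1 then gives $\mathcal P(\frac52-2\gamma)$. As $\frac52-2\gamma>2$, this contradicts Lemma 2.3. Hence $A>0$.

We use this $A$ in (5.1) and put $x_\infty=\lambda^{-1}\log A$. Then $m(t)=ct+X(t)$, and

$$w_i(t,z)=(1+o(1))A_tz\qquad(z\in\Omega_t). \tag{6.5}$$

### Step 3. Part (a)

Use the stopping rule of Lemma 5.1 with $z_-=X(t)$. At a left exit, $w\le CA_t$ by admissibility. At a good right exit, $w\le CA_tt^\gamma$. So (5.4) and (6.5) give $w(t,z)\le CA_t\bar\phi(z-X(t))$ for $z\le4t^\gamma$. Equivalently,

$$\|u(t,m(t)+x)\|\le C(1+x_+)e^{-\lambda x}\qquad(X(t)+x\le4t^\gamma). \tag{6.6}$$

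Further to the right, $u$ is negligible because $w$ is bounded. This proves the upper bound in (a).

By (6.6), along good paths the factor $e^{-C\|u\|^\alpha}$ in (2.1) is at least $\kappa(S_n-X(t))$, for a killing factor $\kappa$ independent of $t$. Take the corresponding $\underline\phi$. At either kind of good exit,
$$w(t-T_\sigma,S_\sigma)\ge\tfrac12A_t\,\underline\phi(S_\sigma-X(t)).$$
Optional stopping in (2.1) and in Lemma 2.2(ii) therefore gives $w(t,z)\ge\frac12A_t\underline\phi(z-X(t))$, up to a negligible term. For a fixed large $x$, each $u_i(t,m(t)+x)$ is thus bounded away from zero for large $t$. This proves (a).

### Step 4. Part (b)

Now use Case 1. Step 1 and the bound $V^t\prec t^{-3/2}(1+z_+)$ give $\mathcal P(3/2)$. Assume $\mathcal P(\beta)$ with $\frac32\le\beta\le\frac52-2\gamma$. We prove $\mathcal P(\beta')$.

Let $z\in\Omega_t$. Multiply (4.5), with $b=X(t)$, by $A_t$, and subtract it from (4.4). Up to a negligible term,
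$$w(t,z)-V^t(z)+A_tz\mathbf 1=\int_0^\infty\!\!\int\Delta(\tau,z,y)\big[H(t-\tau,y)+N^t(y)\big]\,dy\,d\tau.$$
Recall that $\Delta=0$ for $\tau\le1$. We make three replacements.

1. On $1\le\tau\le t/2$, replace $H(t-\tau,\cdot)$ by $-N^{t-\tau}$. By (4.2) and (5.3), the cost is $\prec t^{-\beta}$.
2. On the same range, then replace $\Delta$ by $z\tau^{-3/2}K$. By (4.3) and (5.2), the cost is $\prec z^3t^{-5/2}\int_1^\infty\tau^{-3/2}d\tau$.
3. On $\tau>t/2$, replace $\Delta$ by $z\tau^{-3/2}K$. By (4.3), (6.1) and $\|N^t\|_*\prec t^{-3/2}$, the cost is $\prec z^3t^{-5/2}$.

Each cost is $\prec zt^{-\beta'}$.

Put $\nu(t)=\int K(y)N^t(y)\,dy$. By the first assertion of Lemma 4.3,
$$\nu(t)=A_t\Big[\frac{X(t)}{2\sqrt{\pi D}}\mathbf 1+\int KN_*\Big]=\nu_1(t)+\nu_2(t),\qquad\nu_1(t)=t^{-3/2}\Big[\mathbf b-\frac{3A\log t}{4\lambda\sqrt{\pi D}}\mathbf 1\Big].$$
Here $\mathbf b$ is a constant vector, $\nu_2\prec t^{-2}$ and $\nu_2'\prec t^{-3}$. Define
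$$\mathcal I_1\varphi(t)=\int_0^{t/2}\frac{\varphi(t)-\varphi(t-\tau)}{\tau^{3/2}}\,d\tau+\varphi(t)\int_{t/2}^\infty\frac{d\tau}{\tau^{3/2}}.$$
The range $\tau<1$ contributes $\prec t^{-5/2}$ to $\mathcal I_1\nu$. So the three replacements and (6.2) give
$$\frac{w(t,z)-V^t(z)}z+A_t\mathbf 1-At^{-3/2}\mathbf 1-\mathcal I_1\nu(t)+\mathcal I_2\zeta(t)\prec t^{-\beta'}.$$
We have $\mathcal I_1\nu_2\prec t^{-5/2}$. By (5.3), $\zeta+\nu_1\prec t^{-\min(\beta,2)}$, so (6.3) applies to $\zeta+\nu_1$. With $\mathcal I=\mathcal I_1+\mathcal I_2$, we obtain

$$\frac{w(t,z)-V^t(z)}z+A_t\mathbf 1-At^{-3/2}\mathbf 1-\mathcal I\nu_1(t)\prec t^{-\beta'}. \tag{6.7}$$

It remains to compute $\mathcal I\nu_1$. Split the Beta integral $\int_0^tr^{-q}(t-r)^{-q'}dr$ at $t/2$, and on each half subtract the endpoint value of the regular factor. This continues the integral analytically to $1<q,q'<2$. At $q'=3/2$ the continuation equals $-\mathcal I[r^{-q}]$. Hence
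$$\mathcal I[r^{-q}](t)=-\frac{\Gamma(1-q)\Gamma(-\frac12)}{\Gamma(\frac12-q)}\,t^{-q-1/2}\qquad(1<q<2).$$
Now $\Gamma(-\frac12)^2=4\pi$, and $1/\Gamma(\frac12-q)\sim q-\frac32$ as $q\to\frac32$. Evaluating and differentiating at $q=\frac32$ gives
$$\mathcal I[r^{-3/2}]=0,\qquad\mathcal I[r^{-3/2}\log r]=4\pi t^{-2}.$$
Therefore
$$\mathcal I\nu_1(t)=-\frac{3\sqrt\pi A}{\lambda\sqrt D}\,t^{-2}\,\mathbf 1 .$$

This is exactly the second term of $A_t$ in (5.1). So (6.7) gives $w-V^t\prec zt^{-\beta'}$ on $\Omega_t$, and Lemma 5.1 gives $\mathcal P(\beta')$.

After finitely many iterations, $\mathcal P(\frac52-2\gamma)$ holds. Put $z=X(t)+x$ and multiply by $h_ie^{-\lambda z}$. We obtain
$$u(t,m(t)+x)-\Phi(x)\prec t^{-1+2\gamma}(1+x_+)e^{-\lambda x}\qquad(X(t)+x\le2t^\gamma).$$
For larger $x$ both terms are negligible. Since $\gamma$ is arbitrary, (b) follows. ∎

## 7. Proofs of the corollaries

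### Corollary 2

We have $\Lambda(0)>0$ and $\Lambda(\theta)\ge\partial_if_i(0)+D_i\theta^2$. So $\Lambda(\theta)/\theta$ attains its minimum, and $\Lambda'(\lambda)=c$.

For a large constant $\beta$, Duhamel's formula gives (1.2) with
$$g=\mathrm{id}+f/\beta,\qquad M=g'(0),\qquad J_i=\beta e^{-\beta\tau}d\tau\,\mathcal N(0,2D_i\tau)(dy),\qquad F_i=e^{-\beta t}e^{tD_i\partial_x^2}u_i(0).$$

Hypothesis (H2) holds because some $D_i>0$. Since $\hat J_i=\beta/(\beta+p-D_i\theta^2)$, the equation $\rho=1$ says $p=\Lambda(\theta)$, which gives (H3). For $\theta=\lambda\pm\delta$ we have $F_i\le Ce^{-\theta x+(D_i\theta^2-\beta)t}$, which gives (H4).

In case (i), $(Mu)_i\ge u_i/2$ for large $\beta$. So
$$(1-2b_i(u)/\beta)(Mu)_i\le g_i(u)\le(Mu)_i,$$
and (H1) follows.

In case (ii), $0\le g'(u)\le M$ and $g(\mathbf 1)\le\mathbf 1$, which gives (L). Hölder continuity of $g'$ gives $g(u)\ge(1-C\|u\|^\alpha)Mu$. Monotonicity gives $g(u)\ge g(\epsilon u)\ge\frac\epsilon2Mu$ for a small fixed $\epsilon$. Together these prove (H1). ∎

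### Corollary 3

Treat the first equation of (1.3) as above. For the second, take $g_2(u)=u_1$ and $J_2=\mu(d\tau)\mathcal N(0,2D_2\tau)(dy)$. Then (H1) and (L) hold as in case (ii). The product $J_1*J_2$ is absolutely continuous, which gives (H2). The equation $\rho=1$ is (1.4).

In the seed bank model, (1.4) has a unique positive solution for each $\theta\ge0$, and $\Lambda\ge\theta^2/2+s-a$. So $\Lambda/\theta$ has an interior minimum. As $\hat\mu$ is finite on $(0,\infty)$, (H3) holds.

In the spore model, parametrise (1.4) by $q=\Lambda-\theta^2/2$. Then
$$\Lambda=s-a+a\hat\mu(q),\qquad(\Lambda/\theta)^2=\frac{\Lambda^2}{2(\Lambda-q)}.$$
The last expression blows up as $q$ increases to the positive root of $\Lambda=q$. Its logarithmic derivative at $0+$ is $(1-a\int r\,\mu(dr))/s$, which is negative under the first assumption. Under the second assumption, it also blows up as $q$ decreases to the abscissa of convergence. Either way it has an interior minimum, and (H3) holds.

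For (H4), take $\theta=\lambda\pm\delta$. Then
$$F_2(t,ct+z)\le Ce^{-\theta z}\,\mu((t,\infty))\,e^{-(\theta c-D_2\theta^2)t}.$$
The time factor decays exponentially. This is clear if $\lambda c-D_2\lambda^2>0$. Otherwise it follows from Markov's inequality, since $\hat\mu$ is finite near $\lambda c-D_2\lambda^2$.

For nonincreasing data, the Picard iterates are nonincreasing in $x$, and hence so are $u(t,\cdot)$ and $\Phi$. The limit $\Phi(-\infty)$ is a nonzero fixed point of $g$, so it equals $\mathbf 1$. Monotonicity then extends the convergence uniformly to $\mathbb R$. ∎

### Corollary 4

We follow the arguments of [LS] and [Mad]. Put
$$f_i(u)=a_i\Big(1-u_i-\mathbb E_i\prod_{\text{children}}(1-u_{\text{type}})\Big).$$
This $f$ satisfies Corollary 2(ii). Its only zeros in $[0,1]^d$ are $0$ and $\mathbf 1$, because the process is irreducible, supercritical and cannot die out. As above, $\Phi(-\infty)=\mathbf 1$.

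Let $\varphi$ be $\infty\cdot1_{(0,\infty)}$, or a nonzero nonnegative continuous function with compact support. Conditioning on the first branching shows that
$$1-\mathbb E_i\exp\Big(-\sum_v\varphi(x_v(t)-x)\Big)$$
is the mild solution with the steep data $1-e^{-\varphi(-x)}$. By Theorem 1(b) its front is at $m(t)+b_\varphi$ for a constant $b_\varphi$, and $b_\varphi=0$ in the first case. The branching property, the continuity of $\Phi$ and $m(t)-m(t-r)\to cr$ give

$$\lim_{t\to\infty}\mathbb E\Big[e^{-\sum_v\varphi(x_v(t)-m(t)-x)}\,\Big|\,\mathcal F_r\Big]=Y_r(x-b_\varphi),\qquad Y_r(x)=\prod_v\big(1-\Phi_{i_v(r)}(x+cr-x_v(r))\big). \tag{7.1}$$

In particular $Y_r(x)$ is a bounded martingale.

By Theorem 1, $\min_v(cr-x_v(r))\to\infty$ in probability. The tail of $\Phi$ therefore gives
$$-\log Y_r(x)=(1+o_{\mathbb P}(1))\,e^{-\lambda x}Z_r.$$
So $Z_r\to Z:=-\log Y_\infty(0)$ in probability, and $Y_\infty(x)=\exp(-Ze^{-\lambda x})$. Taking expectations,
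$$1-\Phi_i(x)=\mathbb E_i\exp(-Ze^{-\lambda x}).$$
Letting $x\to\pm\infty$ shows $0<Z<\infty$. Theorem 1(b) and (7.1) now give both statements about the maximum.

Let $\mathcal E_t=\sum_v\delta_{x_v(t)-m(t)}$ and $C(\varphi)=e^{\lambda b_\varphi}$. By (7.1) and $L^1$ approximation, for every bounded $\mathcal F_\infty$-measurable $U$,
$$\mathbb E\big[Ue^{-\langle\mathcal E_t,\varphi\rangle}\big]\to\mathbb E\big[Ue^{-C(\varphi)Z}\big].$$

To prove tightness, replace $\varphi$ by $\epsilon\varphi$. Then $w\le G\tilde F=O(\epsilon)$, so $H=O(\epsilon)$. The bounds of Lemma 2.1 and (6.1) are uniform in $\epsilon\le1$. Dominated convergence in $A\mathbf 1=\iint KH$ gives $C(\epsilon\varphi)\to0$ as $\epsilon\to0$. Hence $\mathcal E_t$ is tight in the vague topology.

It follows that $(\mathcal E_t,Z)$ converges in law to a pair $(\mathcal E,Z)$ with conditional Laplace functional $e^{-C(\varphi)Z}$. Translation invariance gives $C(\varphi(\cdot-x))=e^{-\lambda x}C(\varphi)$. So $\mathcal E$ shifted by $-\lambda^{-1}\log Z$ is independent of $Z$ and has Laplace functional $e^{-C(\varphi)}$.

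Whenever $e^{\lambda x_1}+e^{\lambda x_2}=1$, this shifted process therefore has the law of the sum of two independent copies translated by $x_1$ and $x_2$. By [Mai], every point process with this property is a Poisson process of intensity proportional to $e^{-\lambda x}dx$ with i.i.d. decorations. ∎
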